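\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newcommand{\pf}{\noindent{\it Proof:\ \ }}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}

\title{Flat nearly K\"ahler manifolds:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give an elementary proof of the classification of flat nearly
pseudo-K\"ahler manifolds due to Cort\'es and Sch\"afer. In flat coordinates
the almost complex structure $J$ is an affine function of the point, and the
normal form is read off from the linear and the quadratic term of the equation
$J^2=-\Id$. Neither the canonical Hermitian connection nor Gray's curvature
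identities are used. The splitting theorem and the description of the complete
simply connected examples by complex three-forms are also proven in full.
\end{abstract}

\tableofcontents

\section{Introduction}
The systematic study of {\it nearly K\"ahler manifolds} goes back to Gray
\cite{G1,G2}. Its standard tools are his curvature identities and the canonical
Hermitian connection, whose torsion is totally skew-symmetric and parallel,
cf.\ Friedrich and Ivanov \cite{FI}. For the structure theory built on these
tools see Nagy \cite{N} in the Riemannian case and Sch\"afer \cite{S1,S2} in
the indefinite case.

Flat examples which are not K\"ahler exist only for indefinite metrics. They
give rise to $tt^*$-structures and were classified by Cort\'es and Sch\"afer
\cite{CS1}. Locally each of them is the product of a flat pseudo-K\"ahler
manifold and a manifold of signature $(2m,2m)$, $m\ge3$, which is constructed
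from a complex three-form on $\bC^m$. The main work in \cite{CS1} is the local
normal form of $J$ in terms of $\eta=\frac12JDJ$, where $D$ denotes the
Levi-Civita connection. One first constructs the canonical connection $\nabla$.
Then one proves the flat case of a curvature identity of Gray and polarizes it,
by a study of the symmetries of a four-tensor, to obtain $\eta_X\eta_Y=0$. With
this one computes that $\nabla\eta=D\eta=0$, and finally $J$ is recovered from
$\eta$ by solving $\nabla J=0$. The later para-complex version \cite{CS2}
follows the same plan, quoting the curvature identity and the parallelism of
the torsion from Ivanov and Zamkovoy \cite{IZ}.

In this note these four steps are replaced by a comparison of coefficients.
The nearly K\"ahler condition says that the fundamental two-form is a Killing
form, cf.\ Semmelmann \cite{Se}, and Killing forms on flat space are affine.
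This last fact is classical, cf.\ \cite{T,ST}. Its one-line proof, which we
repeat, also occurs in \cite[Lemma 5]{CS1}, as the final step towards
$\nabla\eta=0$. Our observation is that, if it is placed at the beginning, no
other differential identity is needed: $J^2=-\Id$ becomes a polynomial equation
of degree two, and its two coefficients are the two constraints on $\eta$.
Each step is an equivalence, so that existence, uniqueness and exhaustiveness
of the models are obtained at once.

The paper is arranged as follows. Section \ref{basic} contains the argument
just described (Proposition \ref{main}). In Section \ref{class} we deduce the
normal form (Theorem \ref{Th1}), solve the constraints (Theorem \ref{Th2}) and
split off the pseudo-K\"ahler factor (Theorem \ref{Th3}). We end with the
global classification by $GL_m(\bC)$-orbits, see Corollaries \ref{Cor2} and
\ref{Cor3}. These results are Theorems 1--3 and Corollaries 2--5 of
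\cite{CS1}, in the numbering of the arXiv version. The splitting is constructed
as in that paper. We include the arguments for the maximality of the
pseudo-K\"ahler factor and for the orbit correspondence, which are not written
out there.

\section{Basic facts about nearly pseudo-K\"ahler structures on flat space}
\label{basic}
In this section we determine all nearly pseudo-K\"ahler structures on a domain
in a pseudo-Euclidean vector space. Manifolds are assumed to be smooth,
connected and, except for factors of a product, of positive dimension.

\begin{Def}
Let $(M,g)$ be a pseudo-Riemannian manifold with Levi-Civita connection $D$ and
let $J$ be a field of endomorphisms of $TM$. We say that $(M,g,J)$ is
\textsf{\upshape nearly pseudo-K\"ahler} if
\[
(D_XJ)Y=-(D_YJ)X\quad\forall X,Y,\qquad J^2=-\Id,\qquad J^*=-J,
\]
where ${}^*$ denotes the $g$-adjoint. It is \textsf{\upshape pseudo-K\"ahler}
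if $DJ=0$ and \textsf{\upshape strict} otherwise.
\end{Def}

Let $V=\bC^{k,l}$ be the space $\bC^{k+l}$ with the standard Hermitian form $h$
of signature $(k,l)$, taken linear in the first argument. We put
$g=\mathrm{Re}\,h$ and write $I$ for multiplication by $i$.

We shall use only the following standard facts of pseudo-Riemannian geometry
\cite[Chapters 8 and 9]{O}. A flat manifold is locally isometric to a
pseudo-Euclidean vector space, and globally so if it is complete and simply
connected; the isometries of such a vector space are affine. Choosing a unitary
basis at a given point of a flat nearly pseudo-K\"ahler manifold $M$, we can
thus identify a neighborhood of that point with a connected open neighborhood
$U$ of $0$ in $(V,g)$, in such a way that $J$ becomes a map $x\mapsto J_x$ from
$U$ to the real endomorphisms of $V$ with $J_0=I$. Here $D$ is the ordinary
derivative. If $M$ is complete and simply connected, we can take $M=U=V$.

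A real bilinear map $\eta:V\times V\to V$ is written $(X,Y)\mapsto\eta_XY$ and
is identified with the trilinear form $\eta(X,Y,Z)=g(\eta_XY,Z)$. We call it
\textsf{alternating} if $\eta_XY=-\eta_YX$. It is a three-form if in addition
$\eta_X^*=-\eta_X$.

\begin{Prop}\label{main}
Let $U\subset V$ be a connected open neighborhood of $0$ and let $J$ be a field
of endomorphisms on $U$ with $J_0=I$. Then $(U,g,J)$ is nearly pseudo-K\"ahler
if and only if
\begin{equation}\label{J}
J_x=I-2I\eta_x,\qquad x\in U,
\end{equation}
for a constant three-form $\eta$ such that, for all $X,Y\in V$,
\begin{enumerate}
\item[(i)] $\eta_X\eta_Y=0$,
\item[(ii)] $I\eta_X+\eta_XI=0$.
\end{enumerate}
In that case $\eta=\frac12JDJ$ at every point of $U$.
\end{Prop}
The proof rests on two short lemmas.

\begin{Lem}\label{affine} (cf.\ \cite{T,ST} and \cite[Lemma 5]{CS1})
The field $J$ satisfies $(D_XJ)Y=-(D_YJ)X$ for all $X,Y$ if and only if it has
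the form \eqref{J} for an alternating bilinear map $\eta$.
\end{Lem}
\pf
Suppose that the condition holds. For constant vector fields $X,Y$ we have
\[
(D_XD_XJ)Y=-D_X\big((D_YJ)X\big)=-D_Y\big((D_XJ)X\big)=0 .
\]
So the Hessian of $J$, which is symmetric, vanishes and $J$ is affine. This
gives \eqref{J} with the alternating map $\eta_XY=\frac12I(D_XJ)_0Y$.
Conversely, \eqref{J} implies $(D_XJ)Y=-2I\eta_XY$, which is alternating if
$\eta$ is.
\qed

\begin{Lem}\label{square}
If an alternating bilinear map $\eta$ satisfies (ii) and $\eta_X^2=0$ for all
$X$, then it satisfies (i).
\end{Lem}
\pf
By (ii) the vector $\eta_XY$ is complex antilinear in $Y$, hence also in $X$.
Polarization of $\eta_X^2=0$ gives
\[
\eta_X(\eta_YZ)=-\eta_Y(\eta_XZ).
\]
As a function of $X$, the left-hand side is antilinear. The right-hand side is
a composition of two antilinear maps and therefore complex linear. So both
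sides vanish.
\qed

\pf (of Proposition \ref{main})
By Lemma \ref{affine} we may assume that $J$ is given by \eqref{J} with $\eta$
alternating. It remains to decide when $J^2=-\Id$ and $J^*=-J$. We have
\[
J_x^2+\Id=-2I(I\eta_x+\eta_xI)+4(I\eta_x)^2 .
\]
This vanishes on $U$ if and only if the linear and the quadratic term in $x$
both vanish identically. The first condition is (ii). Given (ii), we have
$(I\eta_x)^2=\eta_x^2$, so the second is equivalent to (i) by
Lemma \ref{square}. Next,
\[
J_x+J_x^*=-2I\eta_x+2\eta_x^*I\overset{(ii)}{=}2(\eta_x+\eta_x^*)I
\]
vanishes on $U$ if and only if $\eta$ is a three-form. Finally,
\[
\tfrac12J_xD_XJ=-(I-2I\eta_x)I\eta_X\overset{(ii)}{=}\eta_X+2\eta_x\eta_X
\overset{(i)}{=}\eta_X ,
\]
which is the last assertion.
\qed

\noindent{\bf Remark:}
The same proof applies to nearly para-K\"ahler manifolds, for which
$J^2=I^2=\Id$. One reads ``complex linear'' and ``antilinear'' as ``commuting''
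and ``anticommuting with $I$'', and then $(I\eta_x)^2=-\eta_x^2$ and
$\eta=-\frac12JDJ$. This recovers the local classification in
\cite[Theorem 3]{CS2}.

\section{Classification results}\label{class}
From now on (i) and (ii) refer to the conditions of Proposition \ref{main}.

\begin{Th}\label{Th1}
Let $U\subset V$ be a connected open neighborhood of $0$. For every constant
three-form $\eta$ with (i) and (ii) there is exactly one nearly pseudo-K\"ahler
structure $J$ on $(U,g)$ such that $J=I$ and $\frac12JDJ=\eta$ at the origin,
namely
\[
J_x=\exp(2\eta_x)\,I .
\]
The resulting manifolds $M(U,\eta):=(U,g,J)$ exhaust the flat nearly
pseudo-K\"ahler manifolds up to local isomorphism. The manifolds $M(V,\eta)$
exhaust the complete simply connected ones up to isomorphism.
\end{Th}
\pf
By (i) and (ii) we have $\exp(2\eta_x)I=(\Id+2\eta_x)I=I-2I\eta_x$. So this is
Proposition \ref{main}, combined with the choice of coordinates preceding it.
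\qed

In particular, $\frac12JDJ$ is parallel on any flat nearly pseudo-K\"ahler
manifold. If the manifold is strict, then $\eta\neq0$ in each of its local
models.

We turn to the solution of the constraints. The \textsf{support} and the
\textsf{kernel} of a three-form $\eta$ are
\[
\Sigma_\eta:=\mathrm{span}\{\eta_XY\mid X,Y\in V\},\qquad
\ker\eta:=\{Z\in V\mid\eta_Z=0\}.
\]
Since $g(\eta_XY,Z)=g(\eta_ZX,Y)$, we have (cf.\ \cite[Section 2.2]{S1})
\begin{equation}\label{ker}
\ker\eta=\Sigma_\eta^\perp .
\end{equation}
The metric identifies a subspace $L\subset V$ with the real dual of
$V/L^\perp$. Accordingly, $\Lambda^3L$ is the space of three-forms on
$V/L^\perp$, that is, of three-forms on $V$ whose kernel contains $L^\perp$.
For a complex subspace $L$ we denote by $\Lambda^-L\subset\Lambda^3L$ the forms
of type $(3,0)+(0,3)$. These are the forms $\zeta+\bar\zeta$, where $\zeta$ is
a (uniquely determined) complex trilinear three-form on $V/L^\perp$. We call
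$L$ \textsf{isotropic} if $L\subset L^\perp$.

\begin{Th}\label{Th2}
The three-forms satisfying (i) and (ii) are precisely the elements of the
spaces $\Lambda^-L$, where $L$ runs through the isotropic complex subspaces of
$V$. For a given solution $\eta$, the support $\Sigma_\eta$ is the smallest
possible choice of $L$.
\end{Th}
\pf
By \eqref{ker}, $\eta\in\Lambda^3L$ is equivalent to $\Sigma_\eta\subset L$.

Condition (i) says that $\Sigma_\eta\subset\ker\eta$. By \eqref{ker} this means
that $\Sigma_\eta$ is isotropic.

Condition (ii) says that $\eta(X,IY,Z)=\eta(X,Y,IZ)$. We complexify and let
$Y,Z$ be eigenvectors of $I$. For equal eigenvalues the equation is trivial,
and for opposite eigenvalues it reads $\eta(X,Y,Z)=0$. So (ii) means that
$\eta$ has type $(3,0)+(0,3)$. It also implies that $\Sigma_\eta$ is a complex
subspace, because $I\eta_XY=-\eta_XIY$. Together these statements prove the
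theorem.
\qed

Products below are products of both the metrics and the almost complex
structures.

\begin{Th}\label{Th3}
A strict flat nearly pseudo-K\"ahler manifold $M$ decomposes locally as
$M_0\times M(U',\eta')$, where $M_0$ is flat pseudo-K\"ahler and $M(U',\eta')$
is strict of signature $(2m,2m)$, with $m=\dim_\bC\Sigma_{\eta'}\ge3$. No local
pseudo-K\"ahler factor of $M$ has larger dimension than $M_0$. If $M$ is
complete and simply connected, the decomposition is global, with
$U'=\bC^{m,m}$.
\end{Th}

\begin{Cor}\label{Cor1}
A flat nearly pseudo-K\"ahler manifold is pseudo-K\"ahler if its metric is
definite or its dimension is less than $12$.
\end{Cor}

\pf (of Theorem \ref{Th3})
By Theorem \ref{Th1} it suffices to treat $M(V,\eta)$ with $\eta\neq0$. By
Theorem \ref{Th2}, $L=\Sigma_\eta$ is complex and isotropic, so $h$ vanishes on
$L$. Moreover $V/L^\perp$ carries a non-zero complex three-form, so
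$m:=\dim_\bC L=\dim_\bC V/L^\perp\ge3$.

Take a complex basis $e_1,\dots,e_m$ of $L$ and vectors $f_1,\dots,f_m\in V$
with $h(e_a,f_b)=\delta_{ab}$. After replacing each $f_a$ by
$f_a-\frac12\sum_bh(f_a,f_b)e_b$ we have
\begin{equation}\label{Witt}
h(e_a,e_b)=h(f_a,f_b)=0,\qquad h(e_a,f_b)=\delta_{ab}.
\end{equation}
These vectors span a complex subspace $V'\cong\bC^{m,m}$. Its orthogonal
complement $V_0$ lies in $L^\perp=\ker\eta$. With respect to $V=V_0\oplus V'$
we therefore have $\eta_{x_0+x'}=0\oplus\eta'_{x'}$, where $\eta'=\eta|_{V'}$
satisfies (i) and (ii) and has support $L$. Now \eqref{J} shows that
\[
M(V,\eta)=M(V_0,0)\times M(V',\eta').
\]

Let $T$ be a tangent space of any local pseudo-K\"ahler factor. Then $D_XJ=0$
for $X\in T$, so $T\subset\ker\eta=L^\perp$. As $T$ is nondegenerate, this
forces $T\cap L=0$. Since also $L\subset L^\perp$, the real dimensions satisfy
\[
\dim T\le\dim L^\perp-\dim L=\dim V-4m=\dim V_0 .
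\]
Thus $M_0=M(V_0,0)$ has maximal dimension.
\qed

For the global statements we take $V=\bC^{m,m}$ with a fixed basis satisfying
\eqref{Witt}. We let $L=L^\perp$ be the complex span of the $e_a$ and identify
$V/L$ with $\bC^m$ by means of the $f_a$. By Theorems \ref{Th1} and \ref{Th2},
every $\zeta\in\Lambda^3(\bC^m)^*$ defines a nearly pseudo-K\"ahler manifold
\[
M_\zeta:=M(V,\eta),\qquad\eta=\zeta+\bar\zeta\in\Lambda^-L .
\]
The form $\zeta$ has \textsf{maximal support} if the covectors
$\zeta(X,Y,\cdot)$ span $(\bC^m)^*$ or, equivalently, if
$\zeta(Z,\cdot,\cdot)\neq0$ for all $Z\neq0$. Such forms constitute an open
subset $\Lambda^3_{reg}(\bC^m)^*$. By a \textsf{pseudo-K\"ahler de Rham factor}
we mean a pseudo-K\"ahler factor of positive dimension in a product
decomposition.

\begin{Cor}\label{Cor2}
For $\zeta\neq0$ the manifold $M_\zeta$ is strict, flat, complete, simply
connected and of signature $(2m,2m)$. It is free of pseudo-K\"ahler de Rham
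factors exactly when $\zeta$ has maximal support. Every complete simply
connected flat nearly pseudo-K\"ahler manifold without such a factor is
isomorphic to some $M_\zeta$ with $\zeta\neq0$.
\end{Cor}
\pf
The first statement is clear from the construction. By Theorem \ref{Th3} there
is no pseudo-K\"ahler de Rham factor if and only if $\Sigma_\eta\subset L$ has
complex dimension $m$. By \eqref{ker} this amounts to $\ker\eta=L$. It means
that $\zeta$ has maximal support, because the complex bilinear form
$\zeta(Z,\cdot,\cdot)$ vanishes if and only if its real part
$\frac12\eta(Z,\cdot,\cdot)$ does.

A manifold as in the last statement is strict, and $V_0=0$ in the proof of
Theorem \ref{Th3}. By Theorem \ref{Th2}, the basis \eqref{Witt} constructed
there identifies it with some $M_\zeta$.
\qed

\begin{Cor}\label{Cor3}
Let $m\ge3$. Via $\zeta\mapsto M_\zeta$, the orbit space
$\Lambda^3_{reg}(\bC^m)^*/GL_m(\bC)$ is in bijection with the set of
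isomorphism classes of $4m$-dimensional complete simply connected flat nearly
pseudo-K\"ahler manifolds which have no pseudo-K\"ahler de Rham factor.
\end{Cor}
\pf
In view of Corollary \ref{Cor2} we must show that two forms $\zeta,\zeta'$ of
maximal support lie in the same orbit if and only if
$M_\zeta\cong M_{\zeta'}$. We denote the data of $M_{\zeta'}$ by $\eta'$ and
$J'$.

Suppose that $\zeta$ is the pull-back of $\zeta'$ by $B\in GL_m(\bC)$. Let $u$
act on the span of the $f_a$ by the matrix $B$ and on the span of the $e_a$ by
$(\bar B^{\,t})^{-1}$. Then $u$ preserves $g$ and $I$ and pulls $\eta'$ back to
$\eta$. By \eqref{J} it is an isomorphism $M_\zeta\to M_{\zeta'}$.

Conversely, an isomorphism $M_\zeta\to M_{\zeta'}$ is an isometry of $V$, hence
an affine map $x\mapsto ux+p$. It preserves the tensor $\frac12JDJ$, so $u$
pulls $\eta'$ back to $\eta$. In particular $u$ preserves
$L=\ker\eta=\ker\eta'$ and induces a real linear automorphism $B$ of $V/L$.
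Furthermore
\[
uI=J'_pu=Iu-2I\eta'_pu ,
\]
and the last term takes values in $L$. So $B$ is complex linear. Comparing the
$(3,0)$-parts of $\eta$ and $\eta'$, we conclude that $B$ pulls $\zeta'$ back
to $\zeta$.
\qed

\end{document}
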